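# Characteristic functions of liftings: a proof by Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of S. Dey's thesis *Characteristic Functions, Liftings and Modules*, obtained with R. Gohm, says that the characteristic function is a complete unitary invariant for reduced liftings of a row contraction. We deduce it from one application of Pythagoras' theorem in the space where the characteristic function is defined. No functional model, Wold decomposition or realization theorem is needed. The same identity gives a short proof of the Dey–Gohm–Haria description of all characteristic functions.

## 1. Results and earlier proofs

Fix a row contraction $C=(C_1,\dots,C_d)$ on a Hilbert space $H$, where $1\le d\le\infty$. A contractive lifting $E$ of $C$ has a characteristic function $M_E$, with symbol $\Theta_E$. All definitions are recalled in Section 2.

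**Theorem 1.** *For reduced liftings $E,E'$ of $C$, the following are equivalent.*

- (a) *The liftings $E$ and $E'$ are unitarily equivalent.*
- (b) *The characteristic functions $M_E$ and $M_{E'}$ are equivalent.*
- (c) *$M_EM_E^*=M_{E'}M_{E'}^*$.*

The equivalence of (a) and (b) is Theorem 4.3.7 of the thesis [1], published in [3]. It is the general form of the thesis's classification theorem. The versions for subisometric liftings, ergodic tuples and constrained liftings are derived in Section 5. The following complement, left open in [1], is due to Dey, Gohm and Haria [4].

**Theorem 2.** *A multi-analytic contraction $M:\Gamma\otimes\mathcal D\to\Gamma\otimes\mathcal D_C$ is equivalent to the characteristic function of a reduced lifting of $C$ if and only if its symbol is injective.*

**Earlier proofs.** I know of three approaches to Theorem 1. Below, $A$ denotes the restriction of $E$ to $H^\perp$.

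1. Dey and Gohm [1, 3] use the Wold decomposition of the dilation of $A$ and its Poisson kernel to locate $H^\perp$ in the dilation space. They then build a Sz.-Nagy–Foias model from $(I-M_E^*M_E)^{1/2}$. The final verification is left as a modification of the subisometric case.
2. Dey, Gohm and Haria [4, Theorem 3.2] prove the classification together with Theorem 2 by analysing wandering subspaces in that model. They also observe that "reduced" is the same as "minimal".
3. Bala, Dey, Haria and Reshmi [5] avoid the model. They factor the series for $\Theta_E$ through Popescu's characteristic function of $A$ and realize it by an observable coisometric colligation. Their approach rests on the uniqueness theorem for such realizations, due to Ball, Bolotnikov and Fang [6, Corollary 3.9].

**What is new.** The contribution is the proof. The moments $\langle E_\alpha h,E_\beta k\rangle$, for $h,k\in H$, are matrix entries of $I-M_EM_E^*$; this is identity (4) below. We show that this is immediate from the definition of $M_E$ and that it yields the theorem at once. Theorems 1 and 2 are proved from elementary Hilbert space facts, with no cited result as input.

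An operator form of (4) appears in [1, (5.6)], where it is deduced from the functional model and used to compute curvature. Working with $I-MM^*$ rather than $I-M^*M$ is the idea of de Branges and Rovnyak; see [6, 7] for noncommutative versions.

## 2. Definitions

We use one standard principle: if two families of vectors have the same inner products, then matching them defines a unitary between their closed linear spans.

**Row contractions.** A row contraction on $H_T$ is a contraction $T=(T_i):H_T^d\to H_T$. Let $\iota_i:H_T\to H_T^d$ be the $i$th inclusion. Put
$$D_T=(I-T^*T)^{1/2},\qquad D_{*,T}=(I-TT^*)^{1/2},$$
and let $\mathcal D_T,\mathcal D_{*,T}$ be the closures of their ranges. For a word $\alpha=i_1\cdots i_n$, write $T_\alpha=T_{i_1}\cdots T_{i_n}$, with $T_\emptyset=I$.

**Multi-analytic operators.** The Fock space $\Gamma$ has an orthonormal basis $(e_\alpha)$ indexed by words. On any $\Gamma\otimes\mathcal D$, put $S_i(e_\alpha\otimes\delta)=e_{i\alpha}\otimes\delta$. We identify $\mathcal D$ with $e_\emptyset\otimes\mathcal D$.

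An operator $M:\Gamma\otimes\mathcal D\to\Gamma\otimes\mathcal D_C$ is *multi-analytic* if $MS_i=S_iM$ for all $i$. It is determined by its *symbol* $\Theta=M|_{\mathcal D}$. Two such operators are *equivalent* if $\Theta=\Theta'v$ for a unitary $v:\mathcal D\to\mathcal D'$, that is, if $M=M'(I\otimes v)$.

**Liftings.** A *lifting* of $C$ is a row contraction $E$ on $H_E=H\oplus H_A$ with $P_HE_i=C_iP_H$. Thus
$$E_i=\begin{pmatrix}C_i&0\\B_i&A_i\end{pmatrix}.$$
Two liftings are *unitarily equivalent* if they are intertwined by a unitary that fixes $H$ pointwise. A lifting is *minimal* if the vectors $E_\alpha h$ span a dense subspace of $H_E$. Here and below, $h$ and $k$ range over $H$.

The definition of "reduced" uses the unique contraction $\gamma:\mathcal D_{*,A}\to\mathcal D_C$ with
$$B^*=D_C\gamma D_{*,A}.$$
Its existence is classical (compare [8, Chapter IV]). Contractivity of $E$ says that $\|B\xi+A\eta\|^2\le\|D_C\xi\|^2+\|\eta\|^2$. Hence $B=FD_C$ for some $F:\mathcal D_C\to H_A$ with $FF^*+AA^*\le I$, and so $F^*=\gamma D_{*,A}$.

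The lifting is *reduced* [1, Definition 4.3.4] if both of the following hold.

- $A$ is *completely non-coisometric*: only $x=0$ satisfies $\sum_{|\alpha|=n}\|A_\alpha^*x\|^2=\|x\|^2$ for all $n$.
- $\gamma$ is *resolving*: if $\gamma D_{*,A}A_\alpha^*x=0$ for all $\alpha$, then $D_{*,A}A_\alpha^*x=0$ for all $\alpha$.

**The dilation.** The Schäffer–Popescu dilation [9] of $T$ acts on $K_T=H_T\oplus(\Gamma\otimes\mathcal D_T)$ by
$$V_i^T(x\oplus y)=T_ix\oplus(e_\emptyset\otimes D_T\iota_ix+S_iy).\tag{1}$$
Since $T^*T+D_T^2=I$, the $V_i^T$ are isometries with orthogonal ranges. They form a lifting of $T$, which is minimal because $V_\alpha^T(V_i^Tx-T_ix)=e_\alpha\otimes D_T\iota_ix$. Write $V=V^C$ and $K=K_C$.

**The characteristic function.** Let $E$ be a lifting of $C$. Both $Y=V$ and $Y=V^E$ satisfy
$$Y_i^*h=C_i^*h,\qquad Y_i^*Y_{j\beta}h=\delta_{ij}Y_\beta h.\tag{2}$$
In both cases, therefore, $\langle Y_\alpha h,Y_{\alpha\mu}k\rangle=\langle h,C_\mu k\rangle$, and $Y_\alpha H\perp Y_\beta H$ if neither word is a prefix of the other. So there is an isometry
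$$J:K\to K_E,\qquad JV_\alpha h=V_\alpha^Eh.$$
By (2), $(V_i^E)^*J=JV_i^*$, that is, $J^*V_i^E=V_iJ^*$. Since $J$ fixes $H$, its adjoint maps $K_E\ominus H$ into $K\ominus H=\Gamma\otimes\mathcal D_C$. Hence
$$M_E=J^*|_{\Gamma\otimes\mathcal D_E}:\Gamma\otimes\mathcal D_E\to\Gamma\otimes\mathcal D_C$$
is a multi-analytic contraction. This is the *characteristic function* of [1, Definition 4.3.6], since the unitary $W$ used there satisfies $W^*|_K=J$.

We regard maps into $\Gamma\otimes\mathcal D_C$ as maps into $K$. Their adjoints then vanish on $H$. In particular,
$$M_E^*=P_{\Gamma\otimes\mathcal D_E}J,\qquad \Theta_E^*=P_{e_\emptyset\otimes\mathcal D_E}J.$$

## 3. Proof of Theorem 1

We first check directly the observation of [4] about the hypothesis.

**Lemma.** *A lifting is reduced if and only if it is minimal.*

*Proof.* The smallest closed $E$-invariant subspace containing $H$ is $H\oplus\overline{\operatorname{span}}_{\alpha,i}A_\alpha B_iH$. Since $D_C$ is injective on $\mathcal D_C$, its orthogonal complement is
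$$Z=\bigcap_\alpha\ker(B^*A_\alpha^*)=\bigcap_\alpha\ker(\gamma D_{*,A}A_\alpha^*).$$
This contains $Z_0=\bigcap_\alpha\ker(D_{*,A}A_\alpha^*)$, and "resolving" means $Z=Z_0$. The telescoping sum
$$\sum_{|\alpha|<n}\|D_{*,A}A_\alpha^*x\|^2=\|x\|^2-\sum_{|\alpha|=n}\|A_\alpha^*x\|^2$$
shows that "completely non-coisometric" means $Z_0=0$. Both conditions hold exactly when $Z=0$. ∎

*Proof of Theorem 1.* By (1), the $H_E$-component of $JV_\alpha h=V_\alpha^Eh$ is $E_\alpha h$. Its other component is $M_E^*V_\alpha h$, by the definition of $M_E$. Thus
$$JV_\alpha h=E_\alpha h\oplus M_E^*V_\alpha h.\tag{3}$$
Since $J$ is an isometry, taking inner products gives
$$\boxed{\ \langle E_\alpha h,E_\beta k\rangle=\langle(I-M_EM_E^*)V_\alpha h,V_\beta k\rangle.\ }\tag{4}$$

**(c)⇒(a).** By (4), the families $(E_\alpha h)$ and $(E'_\alpha h)$ have the same inner products. By the Lemma, both have dense span. So $UE_\alpha h=E'_\alpha h$ defines a unitary $U:H_E\to H_{E'}$. Taking $\alpha=\emptyset$ shows that $U$ fixes $H$. Replacing $\alpha$ by $i\alpha$ shows that $UE_i=E'_iU$.

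**(a)⇒(b).** Reading off the $e_\emptyset$-component in (1) gives
$$\Theta_E^*h=0,\qquad \Theta_E^*V_{i\alpha}h=D_E\iota_iE_\alpha h.\tag{5}$$
Let $U$ implement the equivalence. Then $\bigoplus_iU$ intertwines $D_E$ and $D_{E'}$, so it restricts to a unitary $v:\mathcal D_E\to\mathcal D_{E'}$ with $vD_E\iota_iE_\alpha h=D_{E'}\iota_iE'_\alpha h$. By (5), $v\Theta_E^*=\Theta_{E'}^*$, that is, $\Theta_E=\Theta_{E'}v$.

**(b)⇒(c).** This is immediate from $M_E=M_{E'}(I\otimes v)$. ∎

This completes the proof of the main theorem. The rest of the paper consists of complements.

## 4. Proof of Theorem 2

If $E$ is minimal, (5) shows that $\Theta_E^*$ has dense range in $\mathcal D_E$. Hence $\Theta_E$ is injective.

Conversely, let $M$ be a multi-analytic contraction with injective symbol $\Theta$. We use (4) to define the lifting. On $K$, put
$$R=(I-MM^*)^{1/2},\qquad H_E=\overline{RK}.$$
The self-adjoint operator $R$ fixes $H$ pointwise. Thus $H\subset H_E$ and $P_HR=P_H$.

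Take $(x_i)\in K^d$ and put $x=\sum_iV_ix_i$. Since $MS_i=V_iM$, we have $S_i^*M^*x=M^*x_i$. The identity $I=P_{e_\emptyset\otimes\mathcal D}+\sum_iS_iS_i^*$ therefore gives
$$\|M^*x\|^2=\|\Theta^*x\|^2+\sum_i\|M^*x_i\|^2.$$
Subtracting this from $\|x\|^2=\sum_i\|x_i\|^2$, we obtain
$$\sum_i\|Rx_i\|^2-\|Rx\|^2=\|\Theta^*x\|^2.\tag{6}$$

The right side is nonnegative, so $E_iR=RV_i$ defines a row contraction $E$ on $H_E$. It is a lifting of $C$ because
$$P_HE_iR=P_HV_i=C_iP_H=C_iP_HR.$$
It is minimal, and hence reduced, because $E_\alpha h=RV_\alpha h$.

The left side of (6) is $\|D_E(Rx_i)_i\|^2$. So there is an isometry $v:\mathcal D_E\to\mathcal D$ with
$$vD_E\iota_iRy=\Theta^*V_iy\qquad(y\in K).$$
Taking $y=V_\alpha h$ and using (5) gives $v\Theta_E^*=\Theta^*$. Since $\Theta$ is injective, $\Theta^*$ has dense range. Hence $v$ is unitary, and $\Theta_E=\Theta v$. ∎

## 5. The other forms of the classification

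### Subisometric liftings

A lifting is *subisometric* if $J$ is unitary.

**Corollary 3** ([1, Theorem 4.1.6]). *The maps $E\mapsto M_E\mapsto\operatorname{ran}M_E$ give bijections between:*

- *unitary equivalence classes of subisometric liftings of $C$;*
- *equivalence classes of multi-analytic isometries into $\Gamma\otimes\mathcal D_C$;*
- *closed subspaces of $\Gamma\otimes\mathcal D_C$ invariant under every $S_i$.*

*Proof.* If $J$ is unitary, then $M_E$ is isometric, and (3) shows that $E$ is minimal. Conversely, suppose that $E$ is minimal and $M_E$ is isometric. Then $\operatorname{ran}J$ contains $\Gamma\otimes\mathcal D_E$. By (3) it also contains every $E_\alpha h$, so $J$ is unitary. Theorems 1 and 2 now give the first bijection.

Since $M_EM_E^*$ is the projection onto $\operatorname{ran}M_E$, Theorem 1 shows that this invariant subspace determines the class of $E$ and is determined by it.

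Every closed invariant subspace $N$ occurs, by the usual proof of Beurling's theorem (compare [10]). Put $\mathcal D=N\ominus\bigoplus_iS_iN$. For every $n$,
$$N=\bigoplus_{|\alpha|<n}S_\alpha\mathcal D\ \oplus\ \bigoplus_{|\alpha|=n}S_\alpha N.$$
The last summand is supported on words of length at least $n$, so $N=\bigoplus_\alpha S_\alpha\mathcal D$. Thus $e_\alpha\otimes\delta\mapsto S_\alpha\delta$ is a multi-analytic isometry with range $N$. ∎

### Ergodic tuples

Let $\sum_iT_iT_i^*=I$. Suppose that $T$ is *ergodic*, meaning that $\Phi(X)=\sum_iT_iXT_i^*$ fixes only scalars. Suppose also that $T_i^*\Omega=\bar\omega_i\Omega$ for a unit vector $\Omega$. Then $\sum_i|\omega_i|^2=1$, and $T$ is a lifting of the scalar tuple $\omega$ on $\mathbb C\cong\mathbb C\Omega$.

The *extended characteristic function* of [1, 2] is the restriction to $e_\emptyset\otimes\mathcal D_T$ of the unitary $K_T\to K_\omega$ that intertwines the dilations and sends $\Omega$ to $1$. We show below that $J$ is unitary. That intertwiner is therefore $J^*$, and the extended characteristic function is $\Theta_T$.

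**Corollary 4** ([1, Theorem 3.6.1]). *Two such tuples $T,T'$ with the same $\omega$ are unitarily equivalent if and only if their extended characteristic functions are equivalent.*

*Proof.* Let $p$ be the projection onto $\mathbb C\Omega$. We have $0\le\Phi(p)\le I$ and $\langle\Phi(p)\Omega,\Omega\rangle=1$, so $\Phi(p)\ge p$. Hence $\Phi^n(p)$ increases strongly to a fixed point lying between $p$ and $I$. By ergodicity, this fixed point is $I$. Thus
$$\sum_{|\alpha|=n}|\langle x,T_\alpha\Omega\rangle|^2\longrightarrow\|x\|^2\qquad(x\in H_T).\tag{7}$$

The vectors $V_\alpha^T\Omega$ with $|\alpha|=n$ are orthonormal and lie in $\operatorname{ran}J$, and $\langle x,V_\alpha^T\Omega\rangle=\langle x,T_\alpha\Omega\rangle$. By (7) and Bessel's inequality, $H_T\subset\operatorname{ran}J$. This range is $V^T$-invariant, so it is all of $K_T$. Thus $T$ and $T'$ are subisometric, hence reduced, and Theorem 1 applies.

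It remains to see that a unitary $U$ with $UT_i=T_i'U$ can be rescaled to send $\Omega$ to $\Omega'$. The unit vector $x=U^*\Omega'$ satisfies $T_i^*x=\bar\omega_ix$. For this $x$, the left side of (7) equals $|\langle x,\Omega\rangle|^2$ for every $n$. So $x$ is a unimodular multiple of $\Omega$. ∎

### Constrained liftings

Fix a family $(p_\eta)$ of noncommutative polynomials. On each $\Gamma\otimes\mathcal D$, let $Q$ be the orthogonal projection whose kernel is the closed span of the ranges of the operators $S_\alpha p_\eta(S)$. The *constrained characteristic function* is $M_E^c=QM_E|_{\operatorname{ran}Q}$, viewed as a map into $\operatorname{ran}Q$.

**Corollary 5** ([1, Theorem 5.2.1]). *Let $E,E'$ be reduced liftings with $p_\eta(E)=0$ and $p_\eta(E')=0$ for all $\eta$. They are unitarily equivalent if and only if $M_E^c=M_{E'}^c(I\otimes v)$ for a unitary $v:\mathcal D_E\to\mathcal D_{E'}$.*

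*Proof.* Necessity follows by compressing the equality in Theorem 1(b).

For sufficiency, put $X=P_{H_E}J$. By (3) and (4), $XV_i=E_iX$ and $X^*X=I-M_EM_E^*$. The first identity shows that $X$ vanishes on $\ker Q$, so $M_EM_E^*$ is the identity there. Also $QM_E=QM_EQ$, because $M_E$ is multi-analytic. Hence, on $\Gamma\otimes\mathcal D_C=\operatorname{ran}Q\oplus\ker Q$,
$$M_EM_E^*=M_E^c(M_E^c)^*\oplus I.$$
The same holds for $E'$, so condition (c) of Theorem 1 is satisfied. ∎
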